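# A short proof that bifocal and trifocal polynomials generate the multiview ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Pryhuber and Thomas proved that the multiview ideal of pinhole cameras with distinct centres is generated by the bifocal and trifocal polynomials. We give a self-contained proof of about one page: restrict to a plane through one centre, sort monomials, and divide by a variable. Iterating the argument gives generators, with a sharp degree bound, for arbitrary linear cameras in any dimension.

## 1. The theorem

A *camera* is a real $3\times4$ matrix of rank 3. Its kernel, a point of $\mathbb P^3$, is its *centre* or *focus*. Fix cameras $A_1,\dots,A_n$ with centres $c_1,\dots,c_n$. Let
$$S=\mathbb C[p_1,\dots,p_n],\qquad p_i=(x_i,y_i,z_i)^T.$$
A polynomial is *multihomogeneous* if it is homogeneous in each block $p_i$.

The *multiview ideal* $M\subset S$ is the vanishing ideal of the image of
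$$\mathbb P^3_{\mathbb R}\dashrightarrow(\mathbb P^2)^n,\qquad q\mapsto(A_1q,\dots,A_nq).$$
Write $q=(x,y,z,w)^T$, and let $\varphi:S\to\mathbb C[x,y,z,w]$ be the substitution $p_i\mapsto A_iq$. The real points other than the centres are Zariski dense, so $M$ is spanned by the multihomogeneous $f$ with $\varphi(f)=0$.

For $\sigma=\{i_1<\dots<i_k\}$, put
$$
A_\sigma(p)=\begin{pmatrix}A_{i_1}&p_{i_1}&&\\ \vdots&&\ddots&\\ A_{i_k}&&&p_{i_k}\end{pmatrix}.
$$
The maximal minors of this matrix are the *bifocal* polynomials when $k=2$ and the *trifocal* polynomials when $k=3$. Let $H$ be the ideal generated by all bifocal and trifocal polynomials.

**Theorem 1** ([APT, Theorem 3.7]). *If the centres are pairwise distinct, then $M=H$.*

### Previous work

Aholt, Sturmfels and Thomas [AST, Theorem 2.1] proved that the maximal minors for $k=2,3,4$ form a universal Gröbner basis of $M$, provided that all $4\times4$ minors of the stacked cameras are nonzero. They also obtained $M=H$ for centres in linearly general position [AST, Corollary 2.7].

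The proof of Theorem 1 in [APT] has three ingredients: that Gröbner basis theorem, a case analysis making the cameras generic by changes of image coordinates, and a Macaulay2 computation eliminating the quadrifocals (the case $k=4$).

Agarwal, Duff, Lieblich and Thomas [ADLT, §4] later recovered the known theorems on multiview ideals by specializing a Gröbner basis theorem for cameras with indeterminate entries. Duff, Kendrick and Thomas [DKT] reproved the Gröbner basis theorem of [AST] using a criterion of Huang and Larson and an induction with a computer-checked base case.

For linear projections in arbitrary dimension, Li [Li] found determinantal generators indexed by all subsets of the cameras, using multidegrees and initial degenerations. Conca, De Negri and Gorla [CDG] studied these ideals through the theory of Cartwright–Sturmfels ideals.

### What is new

Section 2 proves Theorem 1 in full using only elementary linear algebra. It needs no Gröbner basis theorem, dimension or degree calculation, or computer check. Quadrifocals never appear, and collinear or coplanar centres need no separate treatment.

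Section 3, which is not needed for Theorem 1, applies the same idea to arbitrary linear maps. It reproves Li's theorem and strengthens it: if all kernels have dimension at most $c$, then generators of degree at most $c+2$ suffice. To my knowledge this bound is new.

The individual devices are classical. Working modulo a linear form and then dividing by it is familiar from the principal radical systems of Hochster and Eagon [HE]. Sorting is the standard way to handle $2\times2$ minors [St, Chapter 14]. Step 2 below is an algebraic form of the fact that the trifocal tensor encodes the homographies induced by planes through a centre [HZ, Chapter 15]. The normal form $[I\mid t]$ is also used in [APT]. No result from these sources is assumed.

## 2. Proof of Theorem 1

The maximal minors of $A_\sigma(p)$ are multihomogeneous. After applying $\varphi$, the matrix has the kernel vector $(q,-1,\dots,-1)$. Hence $H\subseteq M$.

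Suppose that $H\ne M$, and choose a multihomogeneous $f\in M\setminus H$ of least total degree. It is not constant, so after renumbering the cameras **$f$ has positive degree in $p_1$**.

**Step 1. Choose coordinates.** Since the centres are distinct, some plane contains $c_1$ and no other centre. Choose world coordinates in which this plane is $w=0$ and $c_1=(0:0:1:0)$. The third column of $A_1$ is then zero, and for $i>1$ the first three columns of $A_i$ are independent. So in suitable image coordinates,
$$A_1q=(x,y,w)^T,\qquad A_i=[\,I_3\mid t_i\,]\quad(i>1).$$
These coordinate changes do not affect $M$ or the grading. They multiply each $A_\sigma(p)$ on the left and right by constant invertible matrices. This preserves the span of its maximal minors, so $H$ is also unaffected.

**Step 2. Read off some minors modulo $z_1$.** The ideal $J=H+(z_1)$ contains
$$x_1y_j-y_1x_j\qquad(1<j),\tag{1}$$
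$$x_1(u_iv_j-v_iu_j),\quad y_1(u_iv_j-v_iu_j)\qquad(1<i<j),\tag{2}$$
where $u,v$ stand for any two of the letters $x,y,z$.

To see this, set $z_1=0$ in $A_{\{1,j\}}(p)$ and $A_{\{1,i,j\}}(p)$. The third row of camera 1 becomes $(0,0,0,1\mid0,\dots,0)$. Use this row and the three rows of camera $j$ as pivots to clear the first four columns of the other rows. What remains of the other rows is, respectively,
$$
\begin{pmatrix}x_1&-x_j\\ y_1&-y_j\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}x_1&0&-x_j\\ y_1&0&-y_j\\ 0&x_i&-x_j\\ 0&y_i&-y_j\\ 0&z_i&-z_j\end{pmatrix}.
$$
Up to sign and modulo $z_1$, the maximal minors of these two matrices are the original maximal minors containing the four pivot rows. They therefore lie in $J$, and up to sign they include (1) and (2).

**Step 3. Sort.** We show that $f\in J$. Let $N$ be the finite set of monomials that have the multidegree of $f$ and are not divisible by $z_1$. Since $f$ has positive degree in $p_1$, each of them is divisible by $x_1$ or $y_1$.

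Order the letters $x<y<z$. If a monomial in $N$ has a factor $v_iu_j$ with $i<j$ and $u<v$, replace that factor by $u_iv_j$. The result is again in $N$, and its class modulo $J$ is unchanged:

- If $i=1$, then $v=y$ and $u=x$, and (1) applies.
- If $i>1$, then (2) applies, because the monomial also has a factor $x_1$ or $y_1$.

Give the letters the values $1,2,3$. Each replacement increases the sum, over all factors, of subscript times value. So the process ends, and it ends at a *sorted* monomial: one whose factors can be listed with both subscripts and letters weakly increasing. Thus
$$f\equiv g\pmod J,$$
where $g$ is a linear combination of sorted monomials in $N$.

Let $\rho:S\to\mathbb C[x,y,z]$ be $\varphi$ followed by setting $w=0$. By Step 1, $\rho$ sends $z_1$ to $0$ and erases the subscript of every other variable. It kills $f$ and $J$, so $\rho(g)=0$.

A sorted monomial in $N$ is determined by its image under $\rho$: the image gives its list of letters, and the multidegree gives its list of subscripts. The monomials of $g$ therefore map to distinct monomials. Hence $g=0$ and $f\in J$.

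**Step 4. Divide.** Write $f=h+z_1f'$ with $h\in H$. Taking multihomogeneous components, we may assume that $h$ and $z_1f'$ have the multidegree of $f$. Applying $\varphi$ gives $0=w\,\varphi(f')$, so $f'\in M$. By minimality of the degree of $f$, we have $f'\in H$. Then $f\in H$, a contradiction. $\qquad\blacksquare$

## 3. Arbitrary linear cameras

Now let $K$ be any field, let $A_i$ be any $m_i\times m$ matrix over $K$, and let $p_i$ be a column of $m_i$ variables. Define $\varphi$ and $A_\sigma(p)$ as before. Let $M$ be the span of the multihomogeneous polynomials in $\ker\varphi$.

For nonempty $\sigma\subseteq\{1,\dots,n\}$, let $r_\sigma$ be the rank of the matrix obtained by stacking the $A_i$ with $i\in\sigma$, and write $r_i=r_{\{i\}}$. Let $D_\sigma$ be the ideal generated by the minors of $A_\sigma(p)$ of size $r_\sigma+|\sigma|$. Li's generators [Li] are these minors, for all $\sigma$. Call $\sigma$ *small* if
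$$|\sigma|\le 2+r_\sigma-r_i\qquad\text{for every }i\in\sigma.$$
Singletons and pairs are always small.

**Theorem 2.** *The ideal $M$ equals $D:=\sum_{\sigma\text{ small}}D_\sigma$. In particular, if $\dim\ker A_i\le c$ for all $i$, then $M$ is generated in degrees at most $c+2$.*

*Proof.* Both ideals commute with field extension, so assume that $K$ is infinite.

**The generators.** Let $U_i$ be the space of linear forms in $p_i$. Put $U_\sigma=\bigoplus_{i\in\sigma}U_i$, $V_i=\varphi(U_i)$ and $V_\sigma=\varphi(U_\sigma)$, so that $\dim V_\sigma=r_\sigma$. A *relation* is a linear form $\ell$ with $\varphi(\ell)=0$.

For $k=|\sigma|$ and $\ell_1,\dots,\ell_k\in U_\sigma$, define the *bracket* $[\ell_1,\dots,\ell_k]_\sigma$ to be the $k\times k$ determinant whose $(a,i)$ entry is the $U_i$-component of $\ell_a$. (Compare the determinantal descriptions in [CDG, §3].)

Choose a basis of $U_\sigma$ ending with a basis of the relations in $U_\sigma$. The corresponding row operations, followed by column operations, bring $A_\sigma(p)$ to the form
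$$\begin{pmatrix}I_{r_\sigma}&0&0\\0&0&B\end{pmatrix},$$
where each row of $B$ lists the $k$ components of a basis relation. So $D_\sigma$ is generated by the brackets of relations in $U_\sigma$.

These brackets are multihomogeneous of total degree $k$. They vanish under $\varphi$, since each row then sums to zero. Hence $D\subseteq M$. Since $r_\sigma-r_i\le\dim\ker A_i$, the degree bound will follow from $M=D$.

**Restriction to a hyperplane.** We use induction on $m$. Suppose that $f\in M\setminus D$ is multihomogeneous of least degree. Among the blocks in which $f$ has positive degree, choose one with $r_i$ least, and number it 1. If $V_1=0$, then $f\in(U_1)=D_{\{1\}}$, a contradiction. This settles $m=0$ as well.

Otherwise, as $K$ is infinite, we can choose $z\in U_1$ so that $w=\varphi(z)$ is nonzero and, for every subset $\tau$,
$$w\in V_\tau\ \Longrightarrow\ V_1\subseteq V_\tau.\tag{3}$$
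Apply the induction hypothesis to the restrictions of the $A_i$ to the hyperplane $w=0$. It expresses $f$ as a sum of terms $g\Delta$, each with the multidegree of $f$, where
$$\Delta=[\ell_1,\dots,\ell_k]_\sigma,\qquad \varphi(\ell_a)=\gamma_aw\quad(\gamma_a\in K),$$
and
$$k\le2+\dim\frac{V_\sigma+Kw}{V_i+Kw}\qquad(i\in\sigma).\tag{4}$$
The space in (4) is a quotient of $V_\sigma/V_i$, so $\sigma$ is small. Also, $f$ has positive degree in every block $i\in\sigma$, so $r_1\le r_i$ for these $i$.

**Lifting.** We claim that each term $g\Delta$ lies in $D+(z)$.

If $w\notin V_\sigma$, then all $\gamma_a$ vanish and $\Delta\in D$. If $1\in\sigma$, then
$$\Delta\equiv[\ell_1-\gamma_1z,\dots,\ell_k-\gamma_kz]_\sigma\pmod z,\tag{5}$$
and the right side is a bracket of relations, so it lies in $D$.

We may therefore assume that $w\in V_\sigma$ and $1\notin\sigma$. Then $g\in(U_1)$, so it suffices to show that $u\Delta\in D+(z)$ for every $u\in U_1$. There are two cases.

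*Case 1: $w\in V_i$ for some $i\in\sigma$.* By (3), there are $u',z'\in U_i$ such that $u-u'$ and $z-z'$ are relations. Using $z'$ in place of $z$ in (5) gives $\Delta\in D+(z')$. Moreover,
$$[u-u',\,z-z']_{\{1,i\}}=u'z-uz'\in D.$$
Hence $u\Delta\in D+(z)$.

*Case 2: $w\notin V_i$ for all $i\in\sigma$.* The space in (4) now has dimension $r_\sigma-r_i-1$. Put $\tau=\sigma\cup\{1\}$. By (3), $r_\tau=r_\sigma$, so $k+1\le2+r_\tau-r_i$ for all $i\in\sigma$. The same inequality holds for $i=1$ by the choice of $r_1$. Thus $\tau$ is small.

By (3), there is $u'\in U_\sigma$ such that $u-u'$ is a relation. Then
$$[u-u',\ \ell_1-\gamma_1z,\ \dots,\ \ell_k-\gamma_kz]_\tau\in D.$$
The first column of this determinant is $(u,-\gamma_1z,\dots,-\gamma_kz)^T$, so the determinant is congruent to $u\Delta$ modulo $z$. This proves the claim.

**Division.** We now have $f=h+zf'$ with $h\in D$ and $f'$ multihomogeneous of smaller degree. Applying $\varphi$ gives $f'\in M$. Hence $f'\in D$ and $f\in D$, a contradiction. $\qquad\blacksquare$

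**The degree bound is sharp.** For $c\ge0$, take $n=m=c+2$ and $A_iq=(q_i,q_{i+1})^T$, with indices modulo $m$. Every kernel has dimension $c$. Writing $p_i=(x_i,y_i)^T$, we have $\prod_i x_i-\prod_i y_i\in M$. Any $m-1$ of the ratios $q_i/q_{i+1}$ are algebraically independent. So every nonzero multihomogeneous element of $M$ involves all $m$ blocks and has degree at least $c+2$.

Theorem 1 can fail when centres coincide [APT, Example 3.10]. Theorem 2 supplies the missing generators.

**Corollary 3.** *Let $A_1,\dots,A_n$ be $3\times4$ cameras with arbitrary centres. Whenever $i<j$ and $c_i=c_j$, write $A_j=G_{ij}A_i$ with $G_{ij}$ invertible. Then $M$ is generated by $H$ and the $2\times2$ minors of the matrices $(G_{ij}p_i\mid p_j)$.*

*Proof.* Singletons have no nonzero relations. The other small sets are the pairs, and the triples with $r_\sigma=4$. When $r_\sigma=4$, the generators of $D_\sigma$ are bifocal or trifocal polynomials. For a pair with $c_i=c_j$, the entries of $G_{ij}p_i-p_j$ form a basis of the relations, and their brackets are the stated minors up to sign. $\qquad\blacksquare$

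## References

[ADLT] S. Agarwal, T. Duff, M. Lieblich, R. R. Thomas, *An atlas for the pinhole camera*, Found. Comput. Math.; arXiv:2206.13468.

[APT] S. Agarwal, A. Pryhuber, R. R. Thomas, *Ideals of the multiview variety*, IEEE Trans. Pattern Anal. Mach. Intell. (2021); arXiv:1812.09470.

[AST] C. Aholt, B. Sturmfels, R. Thomas, *A Hilbert scheme in computer vision*, Canad. J. Math. 65 (2013), 961–988.

[CDG] A. Conca, E. De Negri, E. Gorla, *Cartwright–Sturmfels ideals associated to graphs and linear spaces*, arXiv:1705.00575.

[DKT] T. Duff, J. Kendrick, R. R. Thomas, *Universal Gröbner bases of (universal) multiview ideals*, arXiv:2509.12376.

[HE] M. Hochster, J. A. Eagon, *Cohen–Macaulay rings, invariant theory, and the generic perfection of determinantal loci*, Amer. J. Math. 93 (1971), 1020–1058.

[HZ] R. Hartley, A. Zisserman, *Multiple View Geometry in Computer Vision*, 2nd ed., Cambridge University Press, 2003.

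[Li] B. Li, *Images of rational maps of projective spaces*, Int. Math. Res. Not. (2018); arXiv:1310.8453.

[St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, American Mathematical Society, 1996.
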